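# Explicit Convolutional Codes with Almost Linear Column Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any finite field there exist time-invariant convolutional codes of fixed length whose column distances grow linearly. The polynomial-time constructions known to us guarantee only growth of order $\sqrt j$. We show that every exponent below one can be reached explicitly. For each $\varepsilon>0$, each finite field and each rate $R<1$, we construct a time-invariant code of rate at least $R$ whose $j$th column distance exceeds $j^{1-\varepsilon}$ for all large $j$. It can be feedback decoded in polynomial time from $j^{1-\varepsilon}$ errors per window. For a prescribed $j$, already $\rho$ parity checks give the exponent $1-2^{-\rho}$, up to a logarithmic factor. We do not obtain linear growth in polynomial time, but we obtain it at a prescribed $j$ in time $\exp(O(j^\varepsilon))$.

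## 1 Introduction

Explicit asymptotically good block codes over a fixed alphabet have been available for more than fifty years. For convolutional codes under a delay constraint the corresponding question is about the column distances $d^c_j$, which determine how many errors can be tolerated when a symbol must be decided after $j$ further steps. A Gilbert–Varshamov argument shows that $d^c_j$ can grow linearly in $j$ with the field and the length of the code held fixed [5]. The resulting search takes exponential time.

The classical explicit codes in this setting are the self-orthogonal codes [7, 13]. They come from difference sets, and their column distances have order at most $\sqrt j$. We know of no earlier polynomial-time construction which provably does better with a fixed field and a fixed length.

Much more is known if one of the requirements is dropped. Superregular Toeplitz matrices give optimal column distances [4], over fields that grow with $j$. The codes of [6] and [17] have small alphabets, but their length grows. If the encoder may vary with time, one arrives at Schulman's tree codes [14], whose linear theory is developed in [12]. After the progress in [1], asymptotically good explicit tree codes were recently given by Dittmer and Ostrovsky [2] and by Wang [16]. To our knowledge none of these tree codes is time-invariant. The candidate of Moore and Schulman [11] rests on an unproved conjecture.

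In this paper we keep all three requirements and raise the exponent from $1/2$ to $1-\varepsilon$. The idea is to count the residue classes that the support of a codeword meets. One parity check forces a codeword into a constant fraction of the classes modulo $B$ within about $B^2$ steps. By itself this gives only a square root. However, the part of the codeword in each class is again a sequence, and a second check can spread it out during the same period of time. The numbers of classes then multiply, while the waiting times only add.

Several ingredients are borrowed. As in [4], we bound column distances by finding a nonzero minor of the parity check matrix on the support of a word. Our minors are polynomials, and we use them as inverses with delay in the sense of Massey and Sain [10]. They are nonzero because of a reduction to a block code, a device that goes back to [9, 15]. The layered structure resembles Elias' iterated codes [3], and a recursion on square roots also appears in [1].

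Let $\mathbb F=\mathbb F_q$ and $n>\rho\ge1$. We consider parity check matrices
$$H=\sum_{t\ge0}H_tD^t\in\mathbb F[[D]]^{\rho\times n},\qquad H_0=(I_\rho\ \ 0),$$
and the associated $(n,n-\rho)$-codes
$$\mathcal C=\{v\in\mathbb F[[D]]^n\mid vH^{\mathsf T}=0\}.$$
The first $\rho$ columns of $H$ form an invertible matrix over $\mathbb F[[D]]$. Hence $\mathcal C$ has a causal, systematic, time-invariant encoder, and every solution of $vH^{\mathsf T}\equiv0\bmod D^{j+1}$ extends to a codeword. The *$j$th column distance* is
$$d^c_j=\min\{\mathrm{wt}(v_0,\dots,v_j)\mid v\in\mathcal C,\ v_0\ne0\},$$
where $\mathrm{wt}$ is the Hamming weight over $\mathbb F$. It depends only on $H\bmod D^{j+1}$. Truncating $H$ therefore gives a convolutional code of finite memory with the same $d^c_0,\dots,d^c_j$.

Throughout, $q$, $n$, $\rho$ and $\varepsilon$ are fixed unless we say otherwise, and implied constants may depend on them. All algorithms are deterministic. We write $u_1,\dots,u_n$ for the standard basis of $\mathbb F^n$.

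Section 2 constructs the basic parity check. Section 3 combines such checks and proves the bounds on the column distances. Section 4 contains examples, and Section 5 gives the decoding algorithm.

## 2 Parity Checks Which Spread a Codeword over Residue Classes

In this section we construct a single parity check and measure its effect by the following quantity.

**Definition 2.1.** For a vector of power series $v=\sum_t v_tD^t$ put $\operatorname{supp}v=\{t\mid v_t\neq0\}$. Let $R_Q(v,T)$ be the number of residue classes modulo $Q$ that meet $\operatorname{supp}v\cap[0,T)$.

Clearly $\mathrm{wt}(v_0,\dots,v_{T-1})\ge R_Q(v,T)$ for every $Q$.

Choose $e$ with $q^e\ge n$ and put $B=q^e-1$. The multiplicative group of $\mathbb F_{q^{2e}}$ has order $B(B+2)$. Let $\gamma$ be a generator and put
$$\omega=\gamma^{B+2},\qquad\zeta=\gamma^B .$$
Then $\omega$ has order $B$, and the roots of $X^B-\zeta$ are the $B$ distinct elements $\gamma\omega^i$.

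**Lemma 2.2.** *For $a=0,\dots,n$ there is a unique $h_a\in\mathbb F[X]$ of degree less than $2eB$ with*
$$h_a(\gamma\omega^i)=\gamma^{ai}\qquad(0\le i<B).\tag{2.1}$$
*We have $h_0=1$, and all $h_a$ can be computed in time polynomial in $q^e$.*

*Proof:* The element $\zeta$ has order $q^e+1$, while every proper subfield of $\mathbb F_{q^{2e}}$ has at most $q^e$ elements. So $\zeta$ has degree $2e$ over $\mathbb F$.

A polynomial of degree less than $2eB$ can be written uniquely as $\sum_{r<B}X^rf_r(X^B)$ with $\deg f_r<2e$. Its value at $\gamma\omega^i$ is $\sum_r(\gamma\omega^i)^rf_r(\zeta)$. The map $f_r\mapsto f_r(\zeta)$ is a bijection onto $\mathbb F_{q^{2e}}$, and the Vandermonde matrix
$$V=\big((\gamma\omega^i)^r\big)_{0\le i,r<B}$$
is invertible. This proves existence and uniqueness, and hence $h_0=1$. A generator $\gamma$ is found by exhaustive search, and the rest is linear algebra. $\Box$

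We write $h^{(e)}=(h_1,\dots,h_n)$.

Put $z=X^B$. Then $\mathbb F[[X]]$ is free over $\mathbb F[[z]]$ with basis $1,X,\dots,X^{B-1}$. Let $A(z)$ be the $B\times(n+1)B$ matrix whose column $(a,r)$, for $0\le a\le n$ and $0\le r<B$, is the coordinate vector of $X^rh_a$. Its entries are polynomials of degree at most $2e$. If $w=(w_0,\dots,w_n)$ and
$$w_a=\sum_{r<B}X^rx_{a,r}(z),\tag{2.2}$$
then $\sum_ah_aw_a$ has coordinate vector $Ax$. For a set $S$ of column indices, $A_S$ denotes the corresponding submatrix.

**Lemma 2.3.**

(a) *$VA(\zeta)$ is a parity check matrix, with $B$ rows, of a generalized Reed–Solomon code. In particular any $B$ columns of $A(\zeta)$ are linearly independent.*

(b) *If $1\le|S|\le B$, there are a polynomial $\Delta$ and a polynomial matrix $C$, both of degree at most $2eB$, such that $CA_S=\Delta I$ and $\Delta(\zeta)\ne0$.*

*Proof:* The entry of $VA(\zeta)$ in row $i$ and column $(a,r)$ is the value of $X^rh_a$ at $\gamma\omega^i$. By (2.1) it equals $\gamma^r(\gamma^a\omega^r)^i$. Since $a\le n\le B+1$, the exponents $a+r(B+2)$ are distinct and lie in $[0,B(B+2))$. So the elements $\gamma^a\omega^r$ are distinct, which gives (a).

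For (b), choose $|S|$ rows of $A_S$ whose determinant $\Delta$ does not vanish at $\zeta$. Let $C$ be the adjugate of this square submatrix, padded with zero columns. $\Box$

The degree bound in (b) lets us pass from exact equations to truncated ones.

**Proposition 2.4.** *Let $w\in\mathbb F[[X]]^{n+1}$ have a nonzero coefficient at $X^\tau$, and suppose that*
$$\sum_{a=0}^nh_aw_a\equiv0\bmod X^{\tau+3eB^2}.$$
*Then $R_B(w,\tau+3eB^2)>B/(n+1)$.*

*Proof:* Put $K=\lfloor\tau/B\rfloor+2eB+1$, so that $\tau<KB\le\tau+3eB^2$. Truncate $w$ modulo $X^{KB}$ and define $x$ by (2.2).

If the assertion fails, then $x$ is supported on a set $S$ with $|S|\le B$. We have $A_Sx\equiv0\bmod z^K$, and multiplication by $C$ gives $\Delta x\equiv0\bmod z^K$.

On the other hand, some entry of $x$ has order at most $\lfloor\tau/B\rfloor$ at $z=0$, and $\Delta$ has order at most $2eB$. So some entry of $\Delta x$ has order less than $K$, a contradiction. $\Box$

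We will apply this check to every $Q$th symbol of a codeword. We also need to tolerate a few additional terms in the same row of $H$. The component $w_0$ is there to absorb them.

**Definition 2.5.** A row $g\in\mathbb F[[D]]^n$ is a *layer of type $(Q,e,\theta,b)$ below $T'$* if
$$g\equiv\ell+D^\theta h^{(e)}(D^Q)\bmod D^{T'}$$
for some $\ell\in\mathbb F[D]^n$ with $|\operatorname{supp}\ell|\le b$.

**Proposition 2.6.** *Let $g$ be such a layer, let $vg^{\mathsf T}\equiv0\bmod D^{T'}$, and suppose that $T'\ge T+\theta+3eQB^2$. Then*
$$R_{QB}(v,T')\ \ge\ \frac{B}{(n+1)(b+1)}\,R_Q(v,T).$$

*Proof:* Denote the components of $v$ by $v^{(1)},\dots,v^{(n)}$, and put
$$v^{(0)}=\sum_{t\ge0}(v\ell^{\mathsf T})_{t+\theta}\,D^t .\tag{2.3}$$
The hypothesis gives
$$\sum_{a=0}^nh_a(D^Q)\,v^{(a)}\equiv0\bmod D^{T'-\theta}.\tag{2.4}$$
Let $U$ be the part of the support of $(v^{(0)},\dots,v^{(n)})$ that lies in $[0,T'-\theta)$. It is covered by $b+1$ translates of $\operatorname{supp}v\cap[0,T')$. Hence
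$$U\text{ meets at most }(b+1)R_{QB}(v,T')\text{ classes modulo }QB.\tag{2.5}$$

Now let $0\le c<Q$, and suppose that $c+Q\tau\in\operatorname{supp}v\cap[0,T)$. Put
$$w_a=\sum_{i\ge0}v^{(a)}_{c+Qi}X^i .\tag{2.6}$$
For $i<\tau+3eB^2$ we have $c+Qi<T'-\theta$. Multiplication by $h_a(D^Q)$ preserves residue classes modulo $Q$. So (2.4) shows that $w$ satisfies the hypothesis of Proposition 2.4.

Therefore $U$ meets more than $B/(n+1)$ of the classes modulo $QB$ that reduce to $c$. Summing over the $R_Q(v,T)$ possible values of $c$ and comparing with (2.5) completes the proof. $\Box$

## 3 Construction of Codes with Almost Linear Column Distances

We first treat one prescribed window. In this case each additional parity check halves the gap between the exponent and one.

**Theorem 3.1.** *Let $n>\rho\ge1$ and $q^e\ge n$. Put $N=q^{2^\rho e}$ and $J=3N\log_qN$. In time polynomial in $N$ one can construct a polynomial parity check matrix of degree at most $2eN^{1-2^{-\rho}}$ whose $(n,n-\rho)$-code satisfies*
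$$d^c_J\ \ge\ \frac{N^{1-2^{-\rho}}}{(4n+4)^\rho}.$$
*In particular, for every large $j$ one can construct in time polynomial in $j$ an $(n,n-\rho)$-code with $d^c_j=\Omega\big((j/\log j)^{1-2^{-\rho}}\big)$.*

*Proof:* For $l=1,\dots,\rho$ put
$$e_l=2^{\rho-l}e,\qquad B_l=q^{e_l}-1,\qquad Q_1=1,\qquad Q_{l+1}=Q_lB_l .$$
Let the $l$th row of $H$ be
$$g_l=u_l+D\,h^{(e_l)}(D^{Q_l}).$$
It is a layer of type $(Q_l,e_l,1,1)$ below every bound.

Since $e_1+\dots+e_{l-1}=2^\rho e-2e_l$, we have $Q_lB_l^2\le N$ and $Q_{l+1}\le Nq^{-e_l}$. The degree of $g_l$ is therefore at most $2e_lNq^{-e_l}\le2eNq^{-e}$. As $q^e=N^{2^{-\rho}}$, this is the stated bound.

Put $T_0=1$ and $T_l=T_{l-1}+1+3e_lQ_lB_l^2$. Then
$$T_\rho\le1+\rho+3N(\log_qN-e)\le J .$$
A codeword with $v_0\ne0$ has $R_1(v,T_0)=1$. Applying Proposition 2.6 to $g_1,\dots,g_\rho$ in turn gives
$$R_{Q_{\rho+1}}(v,J)\ \ge\ \frac{Q_{\rho+1}}{(2n+2)^\rho}.\tag{3.1}$$
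The bound on $d_J^c$ follows because $B_l\ge q^{e_l}/2$, so that $Q_{\rho+1}\ge2^{-\rho}N^{1-2^{-\rho}}$.

For the last assertion take the largest $e$ with $J\le j$. Increasing $e$ by one changes $J$ by a bounded factor, so $N=\Theta(j/\log j)$. $\Box$

**Remark 3.2.** If $H$ has degree $\mu$, Cramer's rule gives a nonzero codeword of weight at most $(\rho+1)(\rho\mu+1)$. So in Theorem 3.1 the value $d^c_J$ is within a factor $O(\log N)$ of the largest free distance possible for a parity check matrix of that degree.

The count in (3.1) is a constant fraction of all the classes. The remaining loss occurs inside the classes, and these are short enough to be handled by a search.

**Corollary 3.3.** *Let $\varepsilon>2^{-\rho}$ and $n>\rho+1$. For every large $j$ one can construct in time $\exp(O(j^\varepsilon))$ an $(n,n-\rho-1)$-code of finite memory with $d^c_j=\Omega(j)$.*

*Proof:* Take the largest $e$ with $3J\le j$ in Theorem 3.1. Put $Q=Q_{\rho+1}$ and $K=\lceil J/Q\rceil$. Then $K=O(N^{2^{-\rho}}\log N)=O(j^\varepsilon)$.

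Let $g=u_{\rho+1}+\sum_{t=1}^Kg_tX^t$ have independent uniform coefficients $g_t\in\mathbb F^n$. For fixed $w\in\mathbb F[X]^n$ with $w(0)\neq0$, the coefficients of $X,\dots,X^K$ in $wg^{\mathsf T}$ are independent and uniform. For a small constant $c_0=c_0(n,q)>0$, fewer than $q^K$ vectors in $\mathbb F^{n(K+1)}$ have weight below $c_0K$.

Hence there is a $g$ for which every solution of $wg^{\mathsf T}\equiv0\bmod X^{K+1}$ with $w(0)\ne0$ has weight at least $c_0K$ in degrees $0,\dots,K$. Exhaustive search finds it in time $q^{O(nK)}$. Append $g(D^Q)$ to $H$ as a further row.

Let $v$ be a codeword with $v_0\ne0$. Consider a class modulo $Q$ that meets $\operatorname{supp}v\cap[0,J)$. The subsequence of $v$ in this class, read from its first nonzero symbol, satisfies the check $g$. It therefore contributes weight at least $c_0K$ before time $J+QK\le3J$. By (3.1),
$$d^c_{j}\ge \frac{c_0KQ}{(2n+2)^\rho}\ge\frac{c_0J}{(2n+2)^\rho}=\Omega(j).\qquad\Box$$

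We now come to the main result, a single code that works for all large windows. Its rows contain layers for infinitely many scales. At any given scale, the layers for larger scales have not started yet, and those for smaller scales have so few terms that they can be placed in $\ell$.

**Theorem 3.4.** *Let $0<\varepsilon<1$, and put*
$$m=\lceil5/\varepsilon\rceil,\qquad\kappa=\lceil\log_2 2m\rceil,\qquad\rho=2m\kappa .$$
*For every $q$ and every $n>\rho$ there is a parity check matrix $H\in\mathbb F[[D]]^{\rho\times n}$ such that $H_t$ can be computed in time polynomial in $t$ and*
$$d^c_j>j^{1-\varepsilon}\quad\text{for all sufficiently large }j .$$

The redundancy $\rho=O(\varepsilon^{-1}\log(2/\varepsilon))$ does not depend on $n$, so the rate can be as close to one as desired.

*Proof:* Put $P_k=q^{2^k}$ and $B_k=P_k-1$, and fix $k_0$ with $P_{k_0}\ge n$. Index the rows of $H$, and the first $\rho$ standard basis vectors, by the pairs $(i,l)$ with $0\le i<\kappa$ and $0\le l<2m$. Define
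$$g_{i,l}=u_{i,l}+\sum_{\substack{k\ge k_0\\ k\equiv i\ (\mathrm{mod}\ \kappa)}}D^{P_k}\,h^{(2^k)}\big(D^{B_k^{\,l}}\big).\tag{3.2}$$
Only the terms with $P_k\le t$ contribute to $H_t$. So $H_0=(I_\rho\ 0)$, and Lemma 2.2 gives the running time.

Let $j$ be large. Since $P_{k+1}=P_k^2$, there is a $k\ge k_0$ with $P_k^m\le j<P_k^{2m}$. Write $P=P_k$, $B=B_k$ and $e=2^k=\log_qP$. Let $i$ be the residue of $k$ modulo $\kappa$, and define $s$ by
$$P^s\le j<P^{s+1},\qquad\text{so that } m\le s<2m .$$

Consider the terms of (3.2) with index $k'\ne k$. Those with $k'\ge k+\kappa$ are divisible by $D^{j+1}$, because $P_{k'}\ge P^{2m}>j$. A term with $k'\le k-\kappa$ has at most $2^{k'+1}P_{k'}$ nonzero coefficient vectors, and $P_{k'}\le P^{1/(2m)}$. Summing over $k'$, we see that $g_{i,l}$ is a layer of type $(B^l,e,P,b)$ below $j+1$, where
$$b=1+eP^{1/(2m)} .$$
For large $j$ it follows that
$$G:=\frac{B}{2(n+1)(b+1)}\ \ge\ P^{1-1/m}.$$
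Since $P^{s-3}>j^{(s-3)/(s+1)}\geq j^{1-4/m}$, we obtain
$$G^{s-3}>j^{(1-4/m)(1-1/m)}\ge j^{1-\varepsilon}.\tag{3.3}$$

Define
$$T_0=1,\qquad T_{l+1}=T_l+P+6eB^{l+3}\qquad(0\le l\le s-4).\tag{3.4}$$
These steps are longer than Proposition 2.6 requires, which leaves room for the decoder of Section 5. For large $j$,
$$T_{s-3}\le1+2m\,(P+6eP^{s-1})\le P^s\le j .$$

If $v\in\mathcal C$ and $v_0\ne0$, Proposition 2.6 applied to $g_{i,l}$ gives
$$R_{B^{l+1}}(v,T_{l+1})\ge G\,R_{B^l}(v,T_l)\qquad(0\le l\le s-4).$$
Since $R_1(v,T_0)=1$, the weight of $(v_0,\dots,v_j)$ is at least $G^{s-3}$. Now (3.3) completes the proof. $\Box$

**Remark 3.5.** The proof counts nonzero time instants. By linearity and time invariance, two codewords that first differ at time $t$ differ at more than $j^{1-\varepsilon}$ of the instants $t,\dots,t+j$, for all large $j$. This is the tree code condition with $j^{1-\varepsilon}$ in place of a constant multiple of $j$.

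## 4 Examples

**Example 4.1.** Let $q=2$, $e=2$ and $n=2$, and let $\gamma\in\mathbb F_{16}$ satisfy $\gamma^4=\gamma+1$. Then $B=3$, and the interpolation points are $\gamma,\gamma^6,\gamma^{11}$. Lemma 2.2 gives
$$h_1=1+X^2+X^4+X^5+X^6+X^9+X^{10},\qquad h_2=X^4+X^5+X^6+X^8+X^9+X^{10}.$$
At these points $h_1$ takes the values $1,\gamma,\gamma^2$ and $h_2$ takes the values $1,\gamma^2,\gamma^4$. For $\rho=1$ the matrix of Theorem 3.1 is $H=(1+Dh_1(D),\ Dh_2(D))$.

**Example 4.2.** Over the binary field, Theorem 3.1 gives $(3,1)$-codes with $d^c_j=\Omega((j/\log j)^{3/4})$. Thus two parity checks suffice to pass the square root. With four checks it gives $(8,4)$-codes with $d^c_j=\Omega((j/\log j)^{15/16})$.

**Example 4.3.** The inequality in Theorem 3.1 has no hidden constants, so we may let the length grow slowly. Take $n=2\rho$ and $e=\lceil\log_qn\rceil$. Then $N^{2^{-\rho}}<qn$ and $\rho\le\log_2\log_qN$. As $\rho\to\infty$ we obtain codes of rate $1/2$ and length $O(\log\log J)$ with
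$$d^c_J\ge J/(\log J)^{O(\log\log\log J)} .$$

## 5 Decoding the Codes

In this section we turn the proof of Theorem 3.4 into an algorithm. The main step is to decode one basic check when the errors lie in a few unknown residue classes.

A truncated syndrome cannot be evaluated at $\zeta$. We therefore first multiply it by a polynomial that creates a long gap, and then cut it off at the gap.

**Proposition 5.1.** *Let $w\in\mathbb F[[X]]^{n+1}$ satisfy*
$$R_B(w,\tau+6eB^3)\le \frac{B}{2n+2}.$$
*Given $\sum_{a=0}^nh_aw_a\bmod X^{\tau+6eB^3}$, one can compute $w\bmod X^\tau$ in time polynomial in $\tau$ and $B$.*

*Proof:* If $B<2n+2$, the hypothesis forces the answer to be zero. So assume $B\ge 2n+2$. Put
$$K=\lceil\tau/B\rceil+5eB^2,\qquad\mu=2e(B+1).$$
Then $KB\le\tau+6eB^3$ and $\mu+2e\le K$.

Truncate $w$ modulo $X^{KB}$ and define $x$ by (2.2). It is supported on an unknown nonempty set $S$ with $|S|\le B/2$, and we are given $y=A_Sx\bmod z^K$. Let $C$ and $\Delta$ be as in Lemma 2.3. They are used only in the analysis.

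*Step 1.* By linear algebra, find a nonzero $f\in\mathbb F[z]$ of degree at most $3eB^2$ such that the coefficients of $z^{K-\mu},\dots,z^{K-1}$ in $fy$ vanish.

Such an $f$ exists. Since $A$ has degree at most $2e$, it suffices that the coefficients of $z^{K-\mu-2e},\dots,z^{K-1}$ in $fx$ vanish. These are at most $eB(B+2)\le3eB^2$ homogeneous linear conditions on $3eB^2+1$ unknowns.

For the $f$ that was found, put $p=fy\bmod z^K$. Then $\deg p<K-\mu$ and
$$Cp\equiv\Delta fx\bmod z^K.\tag{5.1}$$
Multiplying by $A_S$ gives $A_SCp\equiv\Delta p\bmod z^K$. Both sides have degree less than $K$, so they are equal. Thus
$$p=A_Sx',\qquad\text{where }x'=Cp/\Delta .$$

*Step 2.* We compute $x'$. Let $\pi$ be the minimal polynomial of $\zeta$ over $\mathbb F$. Since $\pi\nmid\Delta$, there is a $\pi$-adic expansion $x'=\sum_{i\ge0}c_i\pi^i$, in which the $c_i$ are polynomial vectors of degree less than $2e$ supported on $S$.

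Put $p_0=p$ and $p_{i+1}=(p_i-Ac_i)/\pi$. These are polynomial vectors of degree $O(K)$, and $p_i(\zeta)=A(\zeta)c_i(\zeta)$. By Lemma 2.3(a), $Vp_i(\zeta)$ is a Reed–Solomon syndrome of length $B$ for an error of weight at most $B/2$. The Berlekamp–Massey algorithm [8] recovers $c_i(\zeta)$, and hence $c_i$ and $p_{i+1}$.

No nonzero entry of $Cp$ is divisible by $\pi^K$, since its degree is less than $K$. Hence the union $S'$ of the supports of $c_0,\dots,c_{K-1}$ is the support of $x'$. The columns of $A_{S'}$ are independent over $\mathbb F(z)$, so solving $A_{S'}x'=p$ gives $x'$.

*Step 3.* By (5.1), every entry of $x'/f-x$ has order at least
$$K-\deg\Delta-\deg f\ \ge\ \lceil\tau/B\rceil$$
at $z=0$. Expanding $x'/f$ therefore gives $w\bmod X^\tau$. $\Box$

**Proposition 5.2.** *Let $g$ be a layer of type $(Q,e,\theta,b)$ below $T'$, where $T'\ge T+\theta+6eQB^3$. Suppose that $vg^{\mathsf T}\equiv0\bmod D^{T'}$. From $v+\eta\bmod D^{T'}$ one can compute, in time polynomial in $T'$, a word $v+\eta'\bmod D^T$ with*
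$$R_Q(\eta',T)\le\frac{2(n+1)(b+1)}{B}\,R_{QB}(\eta,T').$$

*Proof:* Define $\eta^{(0)},\dots,\eta^{(n)}$ and $U$ as in the proof of Proposition 2.6, with $\eta$ in place of $v$. The syndrome of the received word is $\eta g^{\mathsf T}\bmod D^{T'}$. Dropping its first $\theta$ coefficients gives
$$\sum_{a=0}^nh_a(D^Q)\,\eta^{(a)}\bmod D^{T'-\theta}.$$

Treat each class $c$ modulo $Q$ that meets $[0,T)$ as follows. Let $\tau$ be the number of its elements in $[0,T)$, and form the subsequences (2.6) of the $\eta^{(a)}$. Their syndrome is known modulo $X^{\tau+6eB^3}$. Run the algorithm of Proposition 5.1, and subtract the resulting estimates of $\eta^{(1)},\dots,\eta^{(n)}$ at these $\tau$ instants. If the algorithm fails or exceeds its time bound, leave the class unchanged.

All errors in class $c$ below $T$ are removed unless $U$ meets more than $B/(2n+2)$ of the classes modulo $QB$ that reduce to $c$. A wrong estimate affects only its own class. The bound now follows from (2.5), applied to $\eta$. $\Box$

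**Theorem 5.3.** *Let $\mathcal C$ be the code of Theorem 3.4 and let $j$ be sufficiently large. Suppose that a received word differs from $v\in\mathcal C$ at no more than $j^{1-\varepsilon}$ of the instants $0,\dots,j$. Then $v_0$ can be computed from these $j+1$ received symbols in time polynomial in $j$.*

*Proof:* We use the notation of the proof of Theorem 3.4. The initial error $\eta$ satisfies $R_{B^{s-3}}(\eta,T_{s-3})\le j^{1-\varepsilon}$.

Apply Proposition 5.2 to the rows $g_{i,l}$ for $l=s-4,s-5,\dots,0$, with $T'=T_{l+1}$ and $T=T_l$. This is permitted by (3.4). Each application divides the bound on the number of erroneous classes by $G$. By (3.3), the final error $\eta'$ satisfies
$$R_1(\eta',1)\le j^{1-\varepsilon}/G^{s-3}<1 .$$
Hence $\eta'_0=0$. $\Box$

**Remark 5.4.** Theorem 5.3 also holds for the finite-memory code defined by $H\bmod D^{j+1}$, and it gives a feedback decoder for that code. Once $v_0,\dots,v_{t-1}$ are known, extend them to a codeword with the systematic encoder, subtract this codeword, and divide by $D^t$. The theorem then yields $v_t$. So the whole stream is decoded with delay $j$, at a cost per symbol polynomial in $j$, provided every $j+1$ consecutive instants contain at most $j^{1-\varepsilon}$ errors.

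## 6 Conclusion

We have constructed time-invariant convolutional codes over any fixed field, of fixed length and of rate arbitrarily close to one, whose column distances exceed $j^{1-\varepsilon}$ for all large $j$. Both the construction and the decoder run in polynomial time.

The polynomial-time construction of codes with linear column distances remains open. Our method stops short of it because the number of parity checks grows as $\varepsilon$ tends to zero. The source of this growth is the waiting time of order $eB^2$ in Proposition 2.4, which comes from bounding the order of a minor at $z=0$ by its degree. A basic check with waiting time $B\,(\log B)^{O(1)}$ would give $d^c_j\ge j/(\log j)^{O(1)}$ at a prescribed $j$ with a single row.
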